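\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\renewcommand{\qedsymbol}{$\bullet$}

\title{Disproving Hibi's Conjecture by Hand\\ {\large or}\\ Sums of Ones, Threes and Fours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In this note we give a short proof of the theorem of Niesi and Robbiano \cite{NR} which refutes Hibi's conjecture on the Hilbert functions of Cohen--Macaulay domains. The proof needs no computer and is valid over every field.

Let us fix the terminology. A graded algebra $A$ over a field $k=A_0$ is \emph{standard} if finitely many elements of degree $1$ generate it. Its Poincar\'e series can then be written as
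\[
\sum_{r\ge 0}(\dim_k A_r)\lambda^r=\frac{h_0+h_1\lambda+\dots+h_\delta\lambda^\delta}{(1-\lambda)^{\dim A}},\qquad h_\delta\neq0,
\]
and $(h_0,\dots,h_\delta)$ is its \emph{$h$-vector}. This vector is called \emph{flawless} when
\begin{itemize}
\item[i)] $h_0\le h_1\le\dots\le h_{\lfloor\delta/2\rfloor}$, and
\item[ii)] $h_i\le h_{\delta-i}$ for $0\le i\le\lfloor\delta/2\rfloor$.
\end{itemize}
The notion is due to Hibi \cite{Hi}, as is the

\medskip
\noindent CONJECTURE: Every standard Cohen--Macaulay domain has a flawless $h$-vector.
\medskip

The main result of Niesi and Robbiano \cite[Example 2.4]{NR} says that \emph{if $\mathfrak P$ is the homogenization of $(X^{18}-X-1-T,\ Y-X^3,\ Z-XY)$ with respect to $W$, then $\mathbb C[X,Y,Z,T,W]/\mathfrak P$ is a standard Cohen--Macaulay domain with $h$-vector $(1,3,5,4,4,1)$, which is not flawless}. They are led to this ring by Galois groups and points in uniform position. Their proof rests on the computation, with CoCoA, of the generators of $\mathfrak P$ and of the Poincar\'e series.

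Other counterexamples have appeared since. Hibi and Tsuchiya \cite{HT} found normal toric ones, of dimension at least $10$ (see also \cite{M}). Hibi and Miyashita \cite{HM} found Gorenstein ones, verified with Macaulay2. They also point out that monomial curves occur as counterexamples in \cite{NR} and in a paper of Roberts \cite{R}. For monomial curves there are general tests of the Cohen--Macaulay property. One may compute a Gr\"obner basis \cite{HS}, or compute the Ap\'ery sets of the two affine charts and match them residue by residue (\cite{CN}; see \cite[Proposition 2.6]{GG}).

Our aim is to show that \emph{neither the equations of the curve nor any such test is needed}. We write down a basis of the ring over a polynomial subring in two variables. Its existence gives the Cohen--Macaulay property and its degrees give the $h$-vector. The only calculation is to find the least number of ones, threes and fours with a given sum. The curves of degrees $22$, $26$ and $30$, computed separately in \cite{NR}, are covered at the same time, and the one-dimensional example of that paper follows by taking a hyperplane section.

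The examples belong to Niesi and Robbiano, and we claim no novelty for viewing them as monomial curves. Sorting monomials by the residue of an exponent is the classical idea behind Ap\'ery sets, and the connection between sums of integers and Hilbert functions is developed in \cite{E} and \cite{GG}. We have not had access to the text of \cite{R}, so we could not compare its arguments with ours and cannot exclude an overlap.

\section{Preliminaries}

Throughout, $k$ is any field. We collect here two routine facts, with their proofs.

\begin{lemma}\label{free}
Let $A$ be a standard $k$-algebra and let $w,v\in A_1$ be algebraically independent. Suppose that $A$ has a finite homogeneous basis as a $k[w,v]$-module. Then $A$ is Cohen--Macaulay of dimension $2$, and $h_i$ is the number of basis elements of degree $i$.
\end{lemma}

\begin{proof}
Since $A$ is finite over $k[w,v]$, it has dimension $2$. Since it is free, $w,v$ is a regular sequence in $A$. A basis element of degree $i$ contributes $\lambda^i/(1-\lambda)^2$ to the Poincar\'e series.
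\end{proof}

\begin{definition}
Grade the polynomial ring $k[x,w]$ by $\deg x=0$ and $\deg w=1$. For $n\ge7$ we put
\[
A(n):=k[w,\ wx,\ wx^3,\ wx^4,\ wx^n]\subset k[x,w].
\]
This is a standard $k$-algebra and a domain.
\end{definition}

\begin{lemma}\label{param}
Let $f(X)=X^n-bX-c$, with $n\ge7$ and $b,c\in k$. Let $\mathfrak P$ be the homogenization of $\mathfrak p=(f(X)-T,\ Y-X^3,\ Z-XY)$ with respect to $W$. Then $k[X,Y,Z,T,W]/\mathfrak P\cong A(n)$ as graded algebras.
\end{lemma}

\begin{proof}
Consider the graded homomorphism $(X,Y,Z,T,W)\mapsto(wx,wx^3,wx^4,wf(x),w)$. Its image is $A(n)$, because $T+bX+cW\mapsto wx^n$. A form $F$ of degree $r$ goes to $w^rF(x,x^3,x^4,f(x),1)$. This vanishes exactly when $F(X,Y,Z,T,1)\in\mathfrak p$, that is, when $F\in\mathfrak P$.
\end{proof}

\section{The verification of the counterexamples}

For an integer $a\ge0$, let $\ell(a)$ be the least number of terms in a sum of ones, threes and fours equal to $a$. In particular $\ell(0)=0$.

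\begin{lemma}\label{sums}
We have $\ell(2)=2$, and $\ell(a)=\lceil a/4\rceil$ for $a\ne2$. Consequently $\ell(a+n)>\ell(a)$ for all $a\ge0$ and $n\ge7$.
\end{lemma}

\begin{proof}
No term exceeds $4$, so $\ell(a)\ge\lceil a/4\rceil$. Equality holds for $0$, $1$, $3$ and $6=3+3$, and it passes from $a$ to $a+4$. This leaves only $2=1+1$. For the last assertion, $\ell(a+n)\ge\lceil a/4\rceil+1$ settles the case $a\neq2$, and $\ell(2+n)\ge\lceil 9/4\rceil=3$.
\end{proof}

\begin{proposition}\label{basis}
Let $n\ge7$, $v:=wx^n$ and $e_a:=w^{\ell(a)}x^a$. Then $e_0,\dots,e_{n-1}$ is a basis of $A(n)$ over $k[w,v]$.
\end{proposition}

\begin{proof}
By the definition of $\ell$, each $e_a$ is a product of factors $wx$, $wx^3$, $wx^4$, and every such product is some $e_a$ times a power of $w$. So the $e_a$ with $a\ge0$ generate $A(n)$ as a $k[w,v]$-module. The first $n$ of them suffice, since
\[
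e_{a+n}=w^{\ell(a+n)-\ell(a)-1}\,v\,e_a
\]
and the exponent of $w$ is nonnegative by Lemma \ref{sums}. These $n$ elements are linearly independent, because every exponent of $x$ occurring in $k[w,v]\,e_a$ is congruent to $a$ modulo $n$.
\end{proof}

The theorem of Niesi and Robbiano is the case $k=\mathbb C$ of the following statement.

\begin{example}\label{curve}
Let $\mathfrak P$ be the homogenization of $(X^{18}-X-1-T,\ Y-X^3,\ Z-XY)$ with respect to $W$. Over every field $k$, the ring $k[X,Y,Z,T,W]/\mathfrak P$ is a standard Cohen--Macaulay domain of dimension $2$. Its $h$-vector is $(1,3,5,4,4,1)$, which is not flawless.
\end{example}

\begin{proof}
By Lemma \ref{param} the ring is the domain $A(18)$. By Proposition \ref{basis} and Lemma \ref{free} it is Cohen--Macaulay of dimension $2$, and $h_i$ counts the $a\in\{0,\dots,17\}$ with $\ell(a)=i$. Lemma \ref{sums} sorts them as follows:
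\[
\begin{array}{c|c|c|c|c|c|c}
i&0&1&2&3&4&5\\ \hline
a&0&1,3,4&2,5,6,7,8&9,10,11,12&13,14,15,16&17
\end{array}
\]
Thus $\delta=5$ and $h_2=5>4=h_3$, contrary to ii).
\end{proof}

Since $k$ is arbitrary, the ring stays a domain under every extension of the ground field. Lemma \ref{param} exhibits it as the coordinate ring of a rational curve in $\mathbb P^4$.

This completes the proof of the main result. Cutting the curve with $T=0$, we also recover the one-dimensional counterexample \cite[Example 2.3]{NR}.

\begin{example}
Let $f(X)=X^{18}-bX-c$ be irreducible over $k$, and let $\mathfrak M$ be the homogenization of $I=(f(X),\ Y-X^3,\ Z-XY)$ with respect to $W$. Then $k[X,Y,Z,W]/\mathfrak M$ is a standard Cohen--Macaulay domain of dimension $1$ with $h$-vector $(1,3,5,4,4,1)$.
\end{example}

\begin{proof}
Put $A=A(18)$ and $t=wf(x)$. Since $(wx)^3=w^2\cdot wx^3$, the radical of $(t,w)A$ contains $wx$, and hence $v=t+bwx+cw$. So $t,w$ is a homogeneous system of parameters of the Cohen--Macaulay ring $A$, hence a regular sequence. Therefore $A/(t)$ is Cohen--Macaulay of dimension $1$, with the same $h$-vector as $A$. By Lemma \ref{param}, $A/(t)\cong k[X,Y,Z,W]/J$ for a homogeneous ideal $J$ whose dehomogenization is $I$. As $W$ is not a zero divisor modulo $J$, we get $J=\mathfrak M$. Finally $I$ is prime, and so is its homogenization.
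\end{proof}

Over $\mathbb Q$ we may take $f=X^{18}-2$, by Eisenstein's criterion. The choice $f=X^{18}-X-1$ of \cite{NR} is allowed too, since $X^n-X-1$ is irreducible over $\mathbb Q$ for all $n\ge2$ \cite{S}.

\medskip
We end with three remarks, which are not needed for the results above.

\begin{remark}
The table shows where the flaw comes from. If the summand $2$ were allowed, we would have $\ell(a)=\lceil a/4\rceil$ for all $a$, and the $h$-vector would be $(1,4,4,4,4,1)$. Omitting the generator $wx^2$ moves the single basis element $e_2$ from degree $1$ to degree $2$. The same omission produces Macaulay's quartic $k[w,wx,wx^3,wx^4]$; compare \cite[Example 4.8]{E}.
\end{remark}

\begin{remark}
For $n=4m+2$ with $m\ge4$, the same count gives $A(n)$ the $h$-vector
\[
(1,3,5,\underbrace{4,\dots,4}_{m-2},1).
\]
It always violates ii), and it violates i) as well when $m\ge5$. The values $m=5,6,7$ give the three further curves listed at the end of \cite{NR}.
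\end{remark}

\begin{remark}
The proof of Proposition \ref{basis} uses the particular summands only through the inequality $\ell(a+n)>\ell(a)$. Let $E$ be any finite set of nonnegative integers containing $0$ and $1$, let $d=\max E$, and define $\ell$ with summands from $E$. Division by $d$ gives $a/d\le\ell(a)<a/d+d$, so the inequality holds for $n\ge d^2$. For such $n$ the domain $k[wx^a: a\in E\cup\{n\}]$ is therefore Cohen--Macaulay. Moreover $h_0+\dots+h_r=|rE|$ whenever $rd<n$, where $rE$ is the set of sums of $r$ elements of $E$.

For instance, take $E=\{0,1\}+\{0,6\}+\{0,50\}$ and $n=57^2$. Then
\[
rE=\{i+6j+50s:\ 0\le i,j,s\le r\}
\]
has $(r+1)^3$ elements for $r\le5$, and $(r+1)(7r+1)$ elements for $r=6,7$. Hence $(h_5,h_6,h_7)=(91,85,99)$, and the $h$-vector is not even unimodal. Non-unimodal examples with further properties are known: there are Ehrhart rings \cite{F} and Gorenstein domains \cite{HM}.
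\end{remark}

\end{document}
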